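\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Direct images of motivic sheaves by effacement}
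\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Arapura's theorem that Nori's method yields an abelian category of motivic sheaves with Betti, Hodge and \'etale realizations, inverse images and higher direct images. The direct images are obtained as ordinary derived functors, and they exist for every morphism. Noether normalization takes the place of cellular decompositions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f:X\to S$ be a morphism of varieties over a subfield $k$ of $\C$. The sheaves $R^if_*\Q$ have Hodge theoretic and \'etale counterparts, and one would like a single object from which all of them can be recovered. Arapura \cite{A1} obtained such objects by applying Nori's construction to a graph of pairs $(X\to S,Y)$. The resulting category has a universal property which allows one to lift exact functors. The functors $R^qf_*$ are not exact, and they account for most of the work. My aim is to give a short way around this difficulty, and with it a proof of the main theorem of \cite{A1} in the following form.

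\begin{thm}\label{thm:main}
For each field $F$ and each $k$-variety $S$, there is an $F$-linear abelian category $\M(S;F)$ with the following properties.
\begin{enumerate}
\item If $F_0$ is the prime field, then $\M(S;F)\simeq \M(S;F_0)\otimes_{F_0}F$.
\item It has a faithful exact Betti realization $R_B$ in $Cons(S_{an},F)$.
\item For $F=\Q$, it has an exact Hodge realization $R_H$ in the heart of the classical $t$-structure on $D^bMHM(S)$.
\item For $F$ finite or $\Q_\ell$, it has an exact \'etale realization $R_{et}$ in $Cons(S_{et},F)$.
\item For any $f:X\to S$, $i$ and $n$, it contains an object whose realizations are $R^if_*F(n)$.
\item Any $f:S\to Q$ has an exact inverse image $f^*:\M(Q;F)\to\M(S;F)$ commuting with the realizations.
\item For any $f:S\to Q$, the functor $f^*$ has a right adjoint $rf_*:D^b\M(S;F)\to D^b\M(Q;F)$. The canonical map $R_B\,rf_*\to Rf_*R_B$ is an isomorphism, and the functors $r^qf_*=\calH^q\circ rf_*$ on $\M(S;F)$ commute with all three realizations.
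\end{enumerate}
\end{thm}

In \cite[thms 1.0.1, 5.2.1]{A1}, item 5 is asserted for ``controlled'' morphisms, and item 7 for projective or constant ones.

This list does not determine the category, and its interest lies in having it for a universal one. I build $\M(S;F)$ from a small graph of affine pairs, which I call monic. The next result shows that this is merely a convenient choice of generators. It is not needed for theorem \ref{thm:main}.

\begin{thm}\label{thm:compare}
$\M(-;F)$ is the Zariski stack associated to the Nori categories of all quasiprojective pairs whose cohomology commutes with base change. In particular, $\M(\Spec k;F)$ is Nori's category of motives.
\end{thm}

Thus $\M$ results from the construction of \cite{A1} when the control condition is relaxed to the base change property that it serves to guarantee. Arapura makes the same replacement in \cite{A2}. The category built from controlled pairs alone has a faithful exact functor to $\M(S;F)$, which I do not claim to be an equivalence. The results of \cite{A1} on motivic local systems are not treated here.

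Let me compare the available methods. The direct images of \cite{A1} are explicit complexes. Their construction uses a relative form of Beilinson's basic lemma, cellular decompositions, a comparison of filtered complexes, and several auxiliary categories which remove choices and supply the adjunctions. A simpler account of the direct image to a point, still using cells, is given in \cite{A2}. Ivorra and Morel \cite{IM} obtained direct images for a perverse variant, using Ayoub's triangulated motives, nearby cycles and Beilinson's gluing. Tubach \cite{T} added the Hodge realization to that theory, and Ruimy and Tubach \cite{RT} added general coefficients.

None of this machinery is used below. As in \cite{A1}, $f^*$ has a right adjoint on ind objects for formal reasons. Everything then comes down to showing that injective objects have acyclic realizations, and this takes two steps. First, Nori \cite[thm 1, prop 2.2]{N} showed how to embed a constructible sheaf on affine space into an acyclic one. His construction can be carried out on pairs, and it proves what we want over the generic point of the base. (Tubach also adapts it to motives, but in a setting where direct images already exist.) Second, if acyclicity failed anywhere, we could project the base so that the failure became visible at a generic point. This device is borrowed from Deligne's finiteness theorem \cite{D}.

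\bigskip
{\em Notation:} Varieties are reduced, separated and of finite type over $k$, and fibre products are given their reduced structure. The field $F$ is usually suppressed. A sheaf on $S$ is a sheaf of $F$-vector spaces on $S(\C)$, where Tate twists are trivialized by a choice of $\sqrt{-1}$. Constructibility refers to partitions defined over $k$. The category $Cons(S)$ is noetherian, and $Rf_*$ preserves the bounded constructible complexes $D^b_c$ \cite[prop 3.4]{N}. If $L\subseteq S$ is locally closed, $K_L$ denotes $K|_L$ extended by zero. To {\em shrink} an irreducible affine variety is to replace it by a nonempty principal open set.

\section{Representations of graphs}

\subsection{Nori's construction}

We use the form of the construction due to Barbieri-Viale and Prest \cite{BP}. A graph $\Delta$ generates a free $F$-linear abelian category, in which every object is a subquotient of a finite sum of vertices. A representation $H$ of $\Delta$ in an $F$-linear abelian category $\calC$ extends, essentially uniquely, to an exact functor on it. Let $\cN(\Delta)$ be the Serre quotient by the kernel of this functor. Then $H$ factors as a representation $h:\Delta\to\cN(\Delta)$ followed by a faithful exact functor to $\calC$, written $M\mapsto |M|$.

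The category $\cN(\Delta)$ is the filtered $2$-colimit of the $\cN(D)$ over finite subgraphs $D$. It does not change if $H$ is composed with a faithful exact functor. When $H$ takes values in finite dimensional vector spaces, Nori's theorem identifies $\cN(D)$ with the finite dimensional modules over $End(H|_D)$ \cite[chap 7]{HM}.

We will constantly use the fact that a faithful exact functor detects isomorphisms, exactness and commutativity of diagrams.

\begin{lemma}\label{lemma:lift}
Let $\rho:\B\to\calC'$ be a faithful exact functor of $F$-linear abelian categories.
\begin{enumerate}
\item Let $\Phi:\calC\to\calC'$ be exact. Suppose given objects $G(v)\in\B$ with $\rho G(v)\cong\Phi H(v)$ for all vertices $v$, such that $\Phi H(e)$ lifts to $\B$ for each edge $e$. Then $G$ extends to an exact functor on $\cN(\Delta)$ with $\rho G(M)\cong\Phi|M|$.
\item Let $G_1,G_2:\cN(\Delta)\to\B$ be exact. A natural transformation $\rho G_1\to\rho G_2$ which lifts on vertices lifts to a natural transformation $G_1\to G_2$.
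\end{enumerate}
\end{lemma}

\begin{proof}
In 1, extend $G$ and $H$ to the free abelian category. Then $\rho G\cong\Phi H$, so $G$ kills the kernel of $H$. In 2, suppose that the transformation lifts on $M$, and let $M'\subseteq M$. The composite $G_1M'\to G_2(M/M')$ is killed by $\rho$, so it is zero. Hence the transformation lifts on $M'$ and $M/M'$, and therefore on every object.
\end{proof}

\subsection{Ind objects}

If $\A$ is a noetherian abelian category, then $\Ind\A$ is a Grothendieck category, so it has enough injectives. Its noetherian objects are those of $\A$, and every object is the union of its noetherian subobjects \cite[II.4]{G}. Functors, $\delta$-functors and spectral sequences on $\A$ are always extended to $\Ind\A$ by taking filtered colimits. This applies in particular to $R^qf_*$ on $Cons(S)$. A faithful exact functor remains faithful and exact, so an ind object is noetherian if its image is. The extension of an exact functor has a right adjoint, which preserves injectives and filtered colimits.

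\section{Motivic sheaves on affine varieties}

All base varieties in this section are affine.

\subsection{Monic complexes}

Write $p:\Af^n_S\to S$ for the projection, and $\pi:\Af^n_S\to\Af^{n-1}_S$ for the map which forgets the last coordinate.

\begin{defn}
Let $P\in\mathcal O(Q)[t]$ be monic of positive degree. A complex $K\in D^b_c(\Af^1_Q)$ is {\em $P$-monic} if, on each fibre over $Q(\C)$, its cohomology sheaves are locally constant away from the roots of $P$. A complex $K\in D^b_c(\Af^n_S)$ is {\em monic over $S$} if either $n=0$, or $K$ is $P$-monic over $Q=\Af^{n-1}_S$ for some $P$ and $R\pi_*K$ is monic over $S$.
\end{defn}

The notion is transitive by its definition: if $K$ is monic over $\Af^r_S$ and its direct image is monic over $S$, then $K$ is monic over $S$. The next lemma is a variant of \cite[\S1]{N}.

\begin{lemma}\label{lemma:monic}
\leavevmode
\begin{enumerate}
\item Let $K$ be monic over $S$. It remains monic after any base change, and $Rp_*K$ commutes with base change, including passage to fibres over $S(\C)$. If $L\subseteq S$ is locally closed, then $K_{p^{-1}L}$ is monic with direct image $(Rp_*K)_L$.
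\item Let $S$ be irreducible. Finitely many given complexes on $\Af^n_S$ become monic after a $k$-linear change of coordinates and shrinking $S$. The polynomial used for the last coordinate can be taken to vanish on a given proper closed subset.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, it is enough by induction to treat a $P$-monic complex on $\Af^1_Q$. Locally on $Q(\C)$, the roots of $P$ lie in a disc $|t|<r_0$. Let $\pi_r$ be the restriction of $\pi$ to $|t|\le r$, which is proper. On each fibre, $K$ is locally constant for $|t|\ge r_0$. So by proper base change, $R\pi_{r*}K\to R\pi_{r_0*}K$ is an isomorphism for all $r\ge r_0$. Letting $r\to\infty$ gives $R\pi_*K=R\pi_{r_0*}K$ by Mittag-Leffler. The same $r_0$ works for pullbacks of $K$ and for $K_{\pi^{-1}L}$, so the assertions follow from the proper case.

For 2, choose a polynomial $P$ of positive degree which vanishes on the given subset, and away from whose zeros the complexes are locally constant. Its leading form has a nonzero value in $\mathcal O(S)$ at some $v\in k^n$. Take $v$ as the last basis vector and invert this value. Then $P$ is monic in $t_n$ up to a unit. Now apply induction to the complexes $R\pi_*K$.
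\end{proof}

\subsection{Cohomology of pairs}

A pair over $S$ consists of a quasiprojective morphism $f:X\to S$ and a closed subvariety $Y\subseteq X$. Put $H^i_S(X,Y)=R^if_*F_{X-Y}$. As in \cite{A1}, we consider three types of maps.
\begin{enumerate}
\item[I.] Pullbacks $H^i_S(X',Y')(w)\to H^i_S(X,Y)(w)$ along $S$-morphisms of pairs.
\item[II.] Connecting maps $H^i_S(Y,Z)(w)\to H^{i+1}_S(X,Y)(w)$ for $Z\subseteq Y\subseteq X$.
\item[III.] The isomorphisms $H^i_S(X,Y)(w)\to H^{i+2}_S((X,Y)\times(\PP^1,0))(w+1)$ given by the fundamental class.
\end{enumerate}
In order to stay among affine varieties, we replace $(\PP^1,0)$ in III by $(G,e)$, where $G$ is the complement of the diagonal in $\PP^1\times\PP^1$ and $e=(0,\infty)$. The projection $G\to\PP^1$ is a bundle of affine lines, so this does not affect cohomology. Using lemma \ref{lemma:monic}, fix an embedding $G\subset\Af^3$ for which $F_{G-e}$ is monic.

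A pair of closed sets $Y\subseteq X\subseteq\Af^n_S$, or the locally closed set $X-Y$, is called {\em monic} if $F_{X-Y}$ is. Its product with $(G,e)$ is again monic, by lemma \ref{lemma:monic} and transitivity.

\begin{defn}
The vertices of $\Delta(S)$ are the quadruples $(X,Y,i,w)$ with $(X,Y)$ monic, $i\in\N$ and $w\in\Z$. The edges are the maps of types I, II and III between them, where the two ends of a type II edge lie in the same $\Af^n_S$. This graph is represented in $Cons(S)$ by $H^i_S(X,Y)$. Set $\M(S)=\cN(\Delta(S))$ and $R_BM=|M|$.
\end{defn}

A map of sheaves $|M|\to|N|$ is {\em motivic} if it comes from $\M(S)$. The object $h^i_S(X,Y)(w)$ attached to a vertex depends only on $L=X-Y$, since the inclusion of $(\bar L,\bar L-L)$ induces an isomorphism. We also write it as $h^i_S(L)$, omitting $w$ when it plays no role. If $L_0$ is closed in $L$, and both $L_0$ and $L-L_0$ are monic, then type II gives a morphism $h^i_S(L_0)\to h^{i+1}_S(L-L_0)$.

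\subsection{Base change}

\begin{lemma}\label{lemma:finite}
Let $g:T\to S$ be a morphism. Then $g^*$ lifts to an exact functor $\M(S)\to\M(T)$, and this makes $\M$ a pseudofunctor. If $g$ is finite, then $g_*$ lifts to an exact right adjoint of $g^*$.
\end{lemma}

\begin{proof}
Apply lemma \ref{lemma:lift} to $(X,Y)\mapsto(X_T,Y_T)$, using lemma \ref{lemma:monic}. The isomorphisms for a composite are motivic on vertices, hence everywhere.

If $g$ is finite, embed $T$ in $\Af^r_S$. A monic pair over $T$ is monic over $\Af^r_S$, as one sees by lifting its polynomials. Its direct image is supported on $T$, where each coordinate satisfies a monic equation over $S$. So the pair is monic over $S$, and $h^i_T(X,Y)\mapsto h^i_S(X,Y)$ lifts $g_*$. On vertices, the unit is induced by the projection $X_T\to X$, and the counit by the graph $X\to X\times_ST$. Both are therefore motivic.
\end{proof}

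\subsection{Extension by zero}

The next proof is the familiar trick for making an algebraic element integral.

\begin{prop}\label{prop:shriek}
Let $j:U=\{c\ne0\}\to S$ be a principal open set. Then $j_!$ lifts to an exact left adjoint of $j^*:\M(S)\to\M(U)$.
\end{prop}

\begin{proof}
Let $Z=S-U$. For $m\in\N^n$, let $c^m$ be the map $(t_i)\mapsto(c^{m_i}t_i)$. Given a monic pair $(X,Y)$ in $\Af^n_U$, define a pair in $\Af^n_S$ by
$$X_m=c^mX\cup\Af^n_Z,\qquad Y_m=c^mY\cup\Af^n_Z.$$
Call $m$ {\em good} if this pair is monic over $S$. In that case $H^i_S(X_m,Y_m)=j_!H^i_U(X,Y)$ by base change.

We claim that $m$ is good when $0\ll m_1\ll\dots\ll m_n$. Let $P_i(t_1,\dots,t_i)$, of degree $d_i$ in $t_i$, be the successive polynomials for $(X,Y)$. Once $m_i$ is large in terms of the earlier entries,
$$c^{m_id_i}P_i(c^{-m_1}t_1,\dots,c^{-m_i}t_i)$$
extends to a polynomial over $\mathcal O(S)$ which is monic in $t_i$. By descending induction on $i$ and lemma \ref{lemma:monic}, the direct image of $F_{X_m-Y_m}$ on $\Af^i_S$ vanishes over $Z$ and is monic for this polynomial. This proves the claim.

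Let $\phi:(X,Y)\to(X',Y')$ be a morphism, given by polynomials over $\mathcal O(U)$, and let $m$ be good. For good $m'$ with large entries, $c^{m'}\phi\,c^{-m}$ extends over $S$. It gives a morphism $(X_m,Y_m)\to(X'_{m'},Y'_{m'})$ inducing $j_!\phi^*$. Taking $\phi=id$ shows that $h^i_S(X_m,Y_m)$ is independent of the good $m$. The general case shows that $j_!$ of a type I edge is motivic. For type II, use an exponent which is good for both ends. For type III, use $m$ and $(m,0,0,0)$. So $j_!$ lifts by lemma \ref{lemma:lift}.

On vertices, the isomorphism $j^*j_!\cong 1$ is induced by $c^m$. If $(X,Y)$ is monic over $S$, then $m=0$ is good for its restriction to $U$, and the inclusion $(X,Y)\subseteq(X_0,Y_0)$ induces the counit. So both adjunction maps are motivic.
\end{proof}

\section{Motivic sheaves in general}\label{section:general}

\subsection{Zariski descent}

The following argument is the one used for compact motives in \cite{A1}.

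\begin{lemma}\label{lemma:patch}
Let $\A(-)$ be a pseudofunctor of abelian categories, with faithful exact functors to sheaves which commute with restriction. Let $\{U_a\}$ be a finite open cover of $S$. Suppose that the extensions by zero $j_{a!}$ and $j_{ab!}$, from $U_a$ and $U_a\cap U_b$ to $S$, lift to left adjoints of restriction. Then objects and morphisms of $\A$ can be patched on this cover.
\end{lemma}

\begin{proof}
Given descent data $(M_a)$, form the cokernel of the difference of the two natural maps,
\begin{equation}\label{eq:patch}
M=\coker\Big[\bigoplus j_{ab!}(M_a|_{U_a\cap U_b})\to\bigoplus j_{a!}M_a\Big].
\end{equation}
The maps $M_a\to M|_{U_a}$ form an isomorphism of descent data, because they do so on sheaves. For the same reason, if the data come from an object $M'$, then $M\cong M'$. Finally, by adjunction, a morphism $M\to N$ is a compatible family of morphisms $M_a\to N|_{U_a}$.
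\end{proof}

By proposition \ref{prop:shriek}, this applies to $\M$ and principal covers. So $\M$ is a stack on affine varieties, and it extends uniquely to a Zariski stack on all varieties. This defines $\M(S)$ and $f^*$ in general. An object of $\M(S)$ is a compatible family of objects on the affine open subsets of $S$. The category is abelian and $R_B$ is faithful and exact, so $\M(S)$ is noetherian.

Proposition \ref{prop:shriek} now holds for every open immersion $j:U\to S$. If $S$ is affine, cover $U$ by principal open sets. Then \eqref{eq:patch} defines a left adjoint to $j^*$ which lifts $j_!$. It commutes with restriction to affine open subsets of $S$, since this can be checked on sheaves. So it patches for general $S$.

\subsection{Coefficients}

For an $F_0$-linear abelian category $\A$, let $\A\otimes_{F_0}F$ be the category of finitely presented $F$-modules in $\Ind\A$. These are the cokernels of $F$-linear maps $M_1\otimes F\to M_0\otimes F$ with $M_i\in\A$. For modules over a finite dimensional algebra, or comodules over a coalgebra, this is the usual extension of scalars.

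\begin{lemma}
$\M(S;F)\simeq\M(S;F_0)\otimes_{F_0}F$.
\end{lemma}

\begin{proof}
First let $S$ be affine. The proof of lemma \ref{lemma:monic} shows that direct images of monic complexes commute with $\otimes F$. So $\Delta(S)$ is the same for both fields. By lemma \ref{lemma:lift}, $h(v)\mapsto h(v)\otimes F$ defines a functor from $\M(S;F)$ to $F$-modules in $\Ind\M(S;F_0)$, compatible with restriction.

Given a finite subgraph $D$, choose a partition adapted to its sheaves, and a point in each connected component of each stratum. The sum of the stalks at these points is faithful and exact on sheaves constructible for the partition. Hence $\cN(D;F_0)$ is the category of finite dimensional modules over the resulting endomorphism algebra $E$. This algebra is defined by linear equations, so the corresponding algebra over $F$ is $E\otimes F$. Thus $\cN(D;F)\simeq\cN(D;F_0)\otimes F$. Finitely presented objects and their morphisms are defined over some finite $D$, so we may pass to the limit.

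The general case follows because both sides are stacks. For the right side, apply lemma \ref{lemma:patch} to all $F$-modules in $\Ind\M(-;F_0)$, and note that \eqref{eq:patch} preserves finite presentation.
\end{proof}

\subsection{Realizations}\label{section:real}

Consider either $D^bMHM(S_\C)$ with its classical $t$-structure \cite[thm 0.1, \S4, rmk 4.6]{S}, or $D^b_c(S_{et},F)$ with $F$ finite or $\Q_\ell$ \cite[XVI]{SGA4}, \cite{E}, \cite[\S6.1]{BBD}. We need only the following standard facts. These categories have adjoint pairs $(f^*,f_*)$ and $(j_!,j^*)$, localization triangles, and twisted constant objects $F(w)$, with the usual identification $H^2(\PP^1)=F(-1)$. They have a conservative $t$-exact functor $\rho$ to $D^b_c(S)$ which respects all of this. In particular, $\rho$ is faithful and exact on the heart.

It follows that the objects $\calH^if_*F_{X-Y}(w)$, and the maps of types I, II and III, are defined in the heart. For affine $S$, lemma \ref{lemma:lift} therefore gives an exact functor $R=R_H$ or $R_{et}$ with $\rho R\cong R_B$. The base change maps give $f^*R\cong Rf^*$ on vertices, and hence on all objects. The hearts form stacks by lemma \ref{lemma:patch}, so $R$ and these isomorphisms extend to all varieties. We have now proved items 1--4 and 6 of theorem \ref{thm:main}.

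\section{Direct images}

\subsection{The abstract adjoint}

Given $f:S\to Q$, let $f_*:\Ind\M(S)\to\Ind\M(Q)$ be the right adjoint of $f^*$. The counit induces a morphism
$$\alpha:|f_*M|\to f_*|M|$$
in $\Ind Cons(Q)$.

\begin{defn}
The {\em defects} of $M$ for $f$ are $\ker\alpha$, $\coker\alpha$, and $R^qf_*|M|$ for $q>0$. We call $M$ {\em $f$-acyclic} if they all vanish.
\end{defn}

We note three formal properties.
\begin{enumerate}
\item[(a)] Restriction to an open set preserves injectives, since $j_!$ is exact.
\item[(b)] The defects commute with filtered colimits, and with restriction along an open immersion $j:U\to Q$. Indeed, if $f'$ and $j'$ denote the base changes, then $j'_!f'^*\to f^*j_!$ is an isomorphism on sheaves, and taking adjoints gives $j^*f_*\cong f'_*j'^*$.
\item[(c)] If $M$ is $f$-acyclic, then the defects of $M$ for a composite $gf$ are those of $f_*M$ for $g$. This follows from the Leray spectral sequence.
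\end{enumerate}

The key point is the following, which will be proved in section \ref{section:conclusion}.

\begin{thm}\label{thm:acyclic}
An injective object of $\Ind\M(S)$ is $f$-acyclic for every $f:S\to Q$.
\end{thm}

\subsection{The affine line}

Let $Q$ be affine, and let $\pi:A=\Af^1_Q\to Q$ be the projection. Fix a monic polynomial $P(t)$ of positive degree. Let $V\subset A$ be its zero set, and $g:V\to Q$ the resulting finite surjection.

\begin{lemma}\label{lemma:recognize}
Let $M\in\M(A)$ with $|M|$ $P$-monic, and let $N\in\M(Q)$. Suppose that a morphism $\epsilon:\pi^*N\to M$ induces an isomorphism $|N|\cong R\pi_*|M|$. Then $N\cong\pi_*M$, and $M$ is $\pi$-acyclic.
\end{lemma}

\begin{proof}
A section of $|M|$ on a fibre of $\pi$ is zero if its germs at the roots of $P$ are zero. So the morphism $N\to g_*(M|_V)$ adjoint to $\epsilon|_V$ is a monomorphism. Any $u:\pi^*N_1\to M$ induces a map of sheaves $|N_1|\to\pi_*|M|=|N|$. Its composite with this monomorphism is adjoint to $u|_V$, and so is motivic. Therefore the map itself is motivic. Thus $N$ represents $Hom(\pi^*-,M)$.
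\end{proof}

The next lemma is a form of Nori's construction \cite[prop 2.2]{N} which can be applied to pairs.

\begin{lemma}\label{lemma:line}
Let $D\subset\Delta(A)$ be a finite subgraph such that $Rp_*F_{X-Y}$ is $P$-monic for each of its pairs. There is an exact functor $\Phi:\cN(D)\to\M(A)$ with natural morphisms
$$M\longrightarrow\Phi M\stackrel{\epsilon}{\longleftarrow}\pi^*g_*(M|_V),$$
such that the first is a monomorphism, and $\Phi M$ and $\epsilon$ satisfy the hypotheses of lemma \ref{lemma:recognize}. If $M$ is supported on $V$, then the first is an isomorphism and $\epsilon$ is an epimorphism.
\end{lemma}

\begin{proof}
We begin with sheaves. Let $W=\Af^2_A$, with coordinates $x,y$ and projection $b:W\to A$. Let $a:W\to A$ be the $Q$-morphism with $a^*t=x$. Put
$$Z_0=\{P(x)=0,\ y=0\},\qquad Z_1=\{x=t,\ y=1\},\qquad W'=W-Z_0-Z_1.$$
The coordinate $y$ serves only to keep $Z_0$ and $Z_1$ apart. For a $P$-monic complex $K$, set
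$$\Phi K=Rb_*(a^*K)_{W'}[1].$$
The complexes $a^*K$, $(a^*K)_{Z_0}$ and $(a^*K)_{Z_1}$ are monic over $A$, with polynomials $y(y-1)$ and $(x-t)P(x)$. Hence so is $(a^*K)_{W'}$. Taking direct images and using lemma \ref{lemma:monic}, we get a triangle
\begin{equation}\label{eq:triangle}
\pi^*R\pi_*K\to\pi^*g_*(K|_V)\oplus K\to\Phi K\stackrel{+1}{\longrightarrow}
\end{equation}
in which the first arrow consists of restriction to $V$ and the counit.

Suppose that $K=\F$ is a sheaf. By \eqref{eq:triangle}, the cone of $\F\to\Phi\F$ is $\pi^*R\pi_*\F_{A-V}[1]$. On a fibre of $\pi$, the sheaf $\F_{A-V}$ has no nonzero sections. It has no cohomology above degree $1$ either, since the fibre retracts onto a tree containing the roots of $P$. So by base change, $\Phi\F$ is a sheaf, and there is an exact sequence
$$0\to\F\to\Phi\F\to\pi^*R^1\pi_*\F_{A-V}\to0.$$
In particular $\Phi\F$ is $P$-monic, $\Phi$ is exact on $P$-monic sheaves, and $\calH^i\Phi K=\Phi\calH^iK$.

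Now apply $R\pi_*$ to \eqref{eq:triangle}. Since $R\pi_*\pi^*=1$, the counit becomes an isomorphism. Therefore $g_*(\F|_V)\cong R\pi_*\Phi\F$. If $\F$ is supported on $V$, then $\F=\Phi\F$, and $\epsilon$ is the counit $\pi^*\pi_*\F\to\F$ up to sign. This is surjective because $g$ is finite.

It remains to lift $\Phi$ and the two maps. Take a vertex of $D$, with $L=X-Y\subseteq\Af^n_A$ and $K=Rp_*F_L$. Pull $L$ back along $a$, and let $L_0$, $L_1$, $L'$ be the parts lying over $Z_0$, $Z_1$, $W'$. By lemma \ref{lemma:monic}, these are monic over $W$, with direct images $(a^*K)_{Z_0}$, $(a^*K)_{Z_1}$, $(a^*K)_{W'}$. So they are monic over $A$, and
$$H^{i+1}_A(L')=\calH^i\Phi K=\Phi H^i_A(L).$$
The operation $L\mapsto L'$ takes each edge to an edge of the same type, which induces $\Phi$ of the original map up to sign. Thus $\Phi$ lifts by lemma \ref{lemma:lift}. The pairs defining $L_1$ and $L_0$ are isomorphic over $A$ to those defining $L$ and $L|_V\times_QA$. So on vertices, the two natural maps are the connecting maps from $h^i_A(L_1)$ and $h^i_A(L_0)$ to $h^{i+1}_A(L')$, up to sign. Hence they lift as well.
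\end{proof}

\subsection{Generic acyclicity}

Let $B$ be an irreducible affine variety. We follow the induction of \cite[thm 1]{N}.

\begin{prop}\label{prop:efface}
Let $M\in\M(\Af^n_B)$. After shrinking $B$, it embeds in an object of $\M(\Af^n_B)$ which is acyclic for $p:\Af^n_B\to B$.
\end{prop}

\begin{proof}
There is nothing to prove for $n=0$. The object $M$ comes from a finite subgraph $D$. By lemma \ref{lemma:monic}, we may assume that lemma \ref{lemma:line} applies to $D$ with $Q=\Af^{n-1}_B$. Put $N=g_*(M|_V)$. By induction, after shrinking $B$ again, $N$ embeds in an object $N'$ which is acyclic over $B$. Form the pushout $M'$ of $\Phi M\leftarrow\pi^*N\to\pi^*N'$. It contains $M$, and sits in an exact sequence
$$0\to\Phi M\to M'\to\pi^*(N'/N)\to0.$$
So $|M'|$ is $P$-monic, and $|N'|\cong R\pi_*|M'|$ by the five lemma. By lemma \ref{lemma:recognize}, $M'$ is $\pi$-acyclic with $\pi_*M'=N'$. By (c), it is $p$-acyclic.
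\end{proof}

Define the {\em dimension} of an ind constructible sheaf to be the largest dimension of the support of a constructible subsheaf, with $\dim0=-\infty$.

\begin{cor}\label{cor:generic}
Let $S$ be affine, and let $I\in\Ind\M(S)$ be injective. The defects of $I$ for any morphism $S\to B$ have dimension less than $\dim B$.
\end{cor}

\begin{proof}
By lemma \ref{lemma:finite}, every object is acyclic for a closed immersion $S\to\Af^n_B$. So by (c) we may assume that $S=\Af^n_B$. Let $\delta$ be one of the defects, and let $M\subseteq I$ be noetherian. By the proposition and (a), the inclusion factors through an acyclic object over a dense open subset of $B$. The image of $\delta(M)\to\delta(I)$ vanishes on this subset. By (b), $\delta(I)$ is the filtered union of these images.
\end{proof}

\subsection{Conclusion}\label{section:conclusion}

\begin{proof}[Proof of theorem \ref{thm:acyclic}]
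Let $I$ be injective, and assume first that $S$ and $Q$ are affine. Suppose that some defect is nonzero. Let $d$ be the largest dimension of a defect, and let $\G$ be a constructible subsheaf of dimension $d$ in one of them. By Noether normalization, there is a morphism $g:Q\to\Af^d$ which is finite on the closure of the support of $\G$.

Write $T^p$ for $R^pg_*$, followed by the projection to the Serre quotient of $\Ind Cons(\Af^d)$ by the objects of dimension less than $d$. Then $T^0\G\ne0$. Any closed subvariety of $Q$ of dimension at most $d$ is finite over a dense open subset of $\Af^d$. Hence $T^p$ kills every defect when $p>0$. We will get a contradiction by showing that $T^0$ does too.

The object $J=f_*I$ is injective. Apply corollary \ref{cor:generic} to $J$ and $g$, and to $I$ and $gf$. Since $g_*J=(gf)_*I$, we find that
$$T^0\alpha:T^0|J|\to T^0f_*|I|$$
is an isomorphism, and that $T^p|J|=0$ for $p>0$. It follows that $T^0\ker\alpha=0$, and so $T^p|J|\cong T^p\im\alpha$ for all $p$. The long exact sequence for
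$$0\to\im\alpha\to f_*|I|\to\coker\alpha\to0$$
now gives $T^0\coker\alpha=0$, and $T^pf_*|I|=0$ for $p>0$. Thus the Leray spectral sequence $T^pR^qf_*|I|$ is concentrated in the column $p=0$. So $T^0R^qf_*|I|$ is the class of $R^q(gf)_*|I|$, which is zero for $q>0$ by corollary \ref{cor:generic}. This is the desired contradiction.

In general, we may still assume that $Q$ is affine, by (a) and (b). Choose a finite cover of $S$ by affine open sets $j_a:U_a\to S$. The morphisms $j_a$ and $fj_a$ are affine. So the injective object $j_a^*I$ is acyclic for both, by the case just treated. By (c), $j_{a*}j_a^*I$ is $f$-acyclic. The map $I\to\bigoplus j_{a*}j_a^*I$ is a monomorphism on each $U_a$, so it is a monomorphism, and it splits. Therefore $I$ is $f$-acyclic.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Only items 5 and 7 remain. Let $rf_*:D^+(\Ind\M(S))\to D^+(\Ind\M(Q))$ be the right derived functor of $f_*$. It is right adjoint to $f^*$. By theorem \ref{thm:acyclic}, $\alpha$ is an isomorphism on injectives, and hence on all objects by left exactness. By the same theorem, the $\delta$-functor $R^qf_*|-|$ is effaceable. So $\alpha$ extends to an isomorphism of $\delta$-functors
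\begin{equation}\label{eq:delta}
|r^qf_*M|\cong R^qf_*|M|.
\end{equation}
For $M\in\M(S)$, the right side is constructible, and zero for large $q$. Hence $r^qf_*M$ lies in $\M(Q)$, and is zero for large $q$. For any abelian category $\A$, the category $D^b\A$ is equivalent to the full subcategory of $D^b(\Ind\A)$ with cohomology in $\A$ \cite[thm 15.3.1]{KS}. So $rf_*$ restricts to a right adjoint $D^b\M(S)\to D^b\M(Q)$.

The $\delta$-functor $r^qf_*$ is already effaceable in $\M(S)$. To see this, embed $M$ in an injective $I$, and let $q>0$. The noetherian object $R^qf_*|M|$ maps to zero in $R^qf_*|I|$, and hence in $R^qf_*|M'|$ for some noetherian $M'$ between $M$ and $I$. Thus the composite of $r^qf_*$ with any exact functor is a universal $\delta$-functor on $\M(S)$.

The canonical map $R_B\,rf_*\to Rf_*R_B$ induces a morphism of $\delta$-functors extending $\alpha$. By universality, this is \eqref{eq:delta}. So the map is an isomorphism on $\M(S)$, and therefore on $D^b\M(S)$. Next let $R$ and $\rho$ be as in section \ref{section:real}. The counit induces $R(f_*M)\to\calH^0f_*R(M)$, which extends to a morphism of $\delta$-functors
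$$R(r^qf_*M)\to\calH^qf_*R(M).$$
Its image under $\rho$ extends $\alpha$, so it is again \eqref{eq:delta}. Since $\rho$ is conservative, this proves item 7.

For item 5, let $F_X(n)$ be the inverse image on $X$ of $h^0(\Spec k,\emptyset)(n)$, and take $r^if_*F_X(n)$.
\end{proof}

\section{Pairs with the base change property}

For affine $S$, let $\Delta'(S)$ be the graph of all $(X,Y,i,w)$ such that $H^*_S(X,Y)$ commutes with every base change $T\to S$. Its edges are of types I, II and III, now with $(\PP^1,0)$. Put $\M'(S)=\cN(\Delta'(S))$. Lemmas \ref{lemma:lift} and \ref{lemma:monic} give a faithful exact functor $\iota:\M(S)\to\M'(S)$.

The base change property is preserved by pullback, and by adding to $Y$ the preimage of a closed subset of the base. It is also preserved by composition with a morphism for which the complex $Rf_*F_{X-Y}$ satisfies base change. So the constructions in lemmas \ref{lemma:finite} and \ref{lemma:line} apply to $\M'$, and they commute with $\iota$.

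\begin{proof}[Proof of theorem \ref{thm:compare}]
A stack is determined by its values on affine varieties, so it suffices to prove that $\iota$ is an equivalence. There are three steps.

\smallskip
1. {\em Let $S$ be irreducible and $D\subset\Delta'(S)$ finite. For some nonempty principal open set $j:U\to S$, the functor $j^*$ lifts to an exact functor $\lambda:\cN(D)\to\M(U)$ which agrees with restriction on monic vertices. The counit lifts to $\iota j_!\lambda M\to M$.}

By Jouanolou's trick \cite[lemme 1.5]{J}, each $X$ in $D$ carries a bundle of affine spaces $\tilde X\to X$ with $\tilde X$ affine. Take $\tilde X=X$ if $X$ is already affine, and let $\tilde Y$ be the preimage of $Y$. A morphism $X\to X'$ gives morphisms of affine varieties
$$\tilde X\leftarrow\tilde X\times_{X'}\tilde X'\to\tilde X',$$
of which the first induces an isomorphism on $H^*_S$. This also compares two choices of $\tilde X$. So for edges of types II and III, we may use $\tilde Y\to Y$ and $\tilde X\times G\to X\times\PP^1$. Every edge of $D$ thereby becomes a composite of maps of types I, II and III between affine pairs, and inverses of such maps. By lemma \ref{lemma:monic}, these finitely many pairs have embeddings which are monic over some $U$, with a common embedding for the ends of each type II map. Lemma \ref{lemma:lift} now gives $\lambda$. On vertices, the counit is induced by $c^m:(\tilde X,\tilde Y)\to(\tilde X_m,\tilde Y_m)$, in the notation of proposition \ref{prop:shriek}.

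\smallskip
2. {\em The functor $\iota$ is full.}

Let $u:\iota M\to\iota N$ be a morphism. By step 1 and noetherian induction, $S$ is covered by finitely many locally closed subvarieties $e_a:S_a\to S$ such that $e_a^*|u|$ comes from $\M(S_a)$. By adjunction and \eqref{eq:delta}, the composite of $|u|$ with the monomorphism $N\to\bigoplus e_{a*}e_a^*N$ comes from $\M(S)$. Hence so does $|u|$. In particular, the essential image of $\iota$ is closed under kernels and cokernels.

\smallskip
3. {\em The functor $\iota$ is essentially surjective.}

We use induction on $d=\dim S$. Choose a finite morphism $\nu:S\to\Af^d$. Every $M\in\M'(S)$ is a quotient of $\nu^*\nu_*M$, and so is the cokernel of a map between inverse images from $\Af^d$. Thus we may assume that $S=\Af^d$. Step 1 gives an exact sequence
$$0\to M_1\to M\to M_2\to0,$$
where $M_1$ is in the image and $M_2$ is supported on a proper closed subset. This settles the case $d=0$. For $d>0$, the object $M_2$ is in the image by induction.

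Choose a finite subgraph over which the sequence, and the identifications of $M_1$ and $M_2$ with objects of $\M(S)$, are defined. By lemma \ref{lemma:monic}, we can apply lemma \ref{lemma:line} to it, with $V$ containing the support of $M_2$. Then $\Phi M_1$ and $\Phi M_2$ are in the image, and so is $E=\pi^*g_*(M|_V)$ by induction. The composite $E\to\Phi M\to\Phi M_2$ is an epimorphism. If $E'$ is its kernel, then
$$\Phi M=\coker[E'\to E\oplus\Phi M_1]$$
is in the image. Since $M_2\cong\Phi M_2$, we have $\Phi M/M\cong\Phi M_1/M_1$. Therefore $M=\ker[\Phi M\to\Phi M_1/M_1]$ is in the image as well.

\smallskip
The last assertion of the theorem holds because every pair over $\Spec k$ has the base change property.
\end{proof}

\end{document}
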